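\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\lsup}{\limsup_{t\to+\infty}}
\newcommand{\step}[1]{\paragraph{\textmd{\textit{#1}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{A Duffing-like evolution equation with arbitrary load: asymptotic regimes and optimal size of the source term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a second order evolution equation that models a damped extensible beam under an axial load and a small transversal force. Ghisi, Gobbino and Haraux proved that there are three asymptotic regimes when the load lies strictly between the first two critical values.

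We prove that there are exactly $2N+1$ regimes whenever there are $N$ critical values below the load, all of them simple. This condition is also necessary. The load itself may be critical, and we assume neither compactness nor commutation of the two operators in the equation. When the two operators coincide, as for the hinged beam, we also find the exact order of the largest admissible force as the damping $\delta$ tends to zero. It is $\delta^{3}$ at critical loads, $\delta^{2}$ at an explicit set of resonant loads, and $\delta^{3/2}$ at all other loads.

\medskip
\noindent{\bf Mathematics Subject Classification:} 35B40, 35L90, 34C15.

\noindent{\bf Key words:} Duffing equation, extensible beam, asymptotic behavior, critical load, weak damping, internal resonance.
\end{abstract}

\section{Introduction}

Throughout the paper $H\neq\{0\}$ is a real Hilbert space with norm $|\cdot|$ and scalar product $\langle\cdot,\cdot\rangle$. We are given two nonnegative self-adjoint operators $A$ and $B$ on $H$, with $D(B)\subseteq D(A)$, and a constant $\Lambda$ such that
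\begin{equation}
|x|+|Ax|\leq\Lambda|Bx|\qquad\forall x\in D(B).
\label{hp:AB}
\end{equation}
We set $q(x):=\langle Ax,x\rangle$, and we study the long time behavior of solutions to
\begin{equation}
u''+\delta u'+B^{2}u-\lambda Au+q(u)Au=f(t),
\label{eqn:main}
\end{equation}
where $\delta>0$ is the damping, $\lambda\in\re$ is the load, and $f:[0,+\infty)\to H$ is continuous.

The model case is the extensible beam equation (see~\cite{ball,HM})
\begin{equation}
u_{tt}+\delta u_{t}+u_{xxxx}+\lambda u_{xx}-\left(\int_{0}^{1}u_{x}^{2}\,dx\right)u_{xx}=f(t,x),
\qquad x\in(0,1).
\label{eqn:beam}
\end{equation}
Hinged ends lead to $B=A$, while clamped ends lead to operators that do not commute. For $H=\re$ and $A=B=1$ we obtain Duffing's equation
\begin{equation}
u''+\delta u'+(1-\lambda)u+u^{3}=f(t).
\label{eqn:ode}
\end{equation}

\step{Known results}

A load $\mu$ is called critical if $B^{2}-\mu A$ is not invertible. Suppose that the first critical load is simple, and that $\lambda$ lies strictly between the first and the second. Ghisi, Gobbino and Haraux proved that, if $f$ is asymptotically small, then every solution ends up near one of the three equilibria of the unforced equation, and that solutions near the same equilibrium are asymptotic to each other. The two stable regimes have nonempty open basins, and the basin of the third is nonempty and closed. This was done in~\cite{GGH1} for $B=A$, and in~\cite{GGH2} for two operators. The introduction of~\cite{GGH2} anticipates, without proof, an extension to higher loads when the eigenvalues are simple.

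There is also a general theory of small nonautonomous perturbations of gradient systems~\cite{CLRS,CL,VZC,wang}. It yields convergence to finitely many special solutions if the equilibria are hyperbolic and suitable compactness is available. For a beam with fixed damping and a noncritical load, the qualitative picture below is therefore the expected one. At a critical load, however, the origin is not hyperbolic. Moreover, these results do not say how small $f$ has to be.

\step{Weak damping}

Explicit smallness conditions are classical for the single well equation, namely (\ref{eqn:ode}) with $\lambda<1$; see~\cite{loud,FH,haraux}. By \cite[Corollary~3.2]{haraux}, for small $\delta$ all its solutions are asymptotic to each other if $\limsup|f|\leq c\,\delta^{3/2}$. The sharpness of such conditions is raised as a question in \cite[Remark~3.3]{haraux}. We know of no optimal condition of this kind for the buckled beam.

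\step{Our results}

We assume only that there are finitely many critical loads below $\lambda$, say $N$, and that they are simple. Nothing is assumed at or above $\lambda$. In particular, $\lambda$ may be an eigenvalue of any multiplicity, or the bottom of a band of continuous spectrum. We prove the following.
\begin{itemize}
\item If $\limsup|f|\leq\ep_{0}\delta^{p}$, with an explicit $p\in\{3/2,2,3\}$ and with $\ep_{0}$ independent of $\delta$, then there are exactly $2N+1$ asymptotic regimes. The stable ones attract an open \emph{dense} set of data. The other basins are increasing unions of Lipschitz manifolds of known codimension.
\item The assumption on the critical loads is necessary. If it fails, arbitrarily small forces produce arbitrarily many regimes.
\item When $B=A$, the exponent $p$ is optimal for \emph{every} admissible operator and load.
\end{itemize}
Thus the main theorems of~\cite{GGH1,GGH2} extend to all loads, both for the hinged and for the clamped beam. When $B\neq A$ we do not claim that the exponents are optimal.

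\step{Tools}

The local analysis uses an indefinite energy built on the reflection across the unstable space. This reflection appears in~\cite{GGH2} in the case of one unstable direction. The global analysis uses the corrected energy of Haraux and Jendoubi~\cite{HJ}. The exponent $3/2$ requires a further cubic correction, in the spirit of normal forms~\cite{shatah}. Solutions in the unstable regimes are found by Wa\.zewski's retract method~\cite{waz}. Two of our counterexamples are quantitative versions of the jump phenomenon and of the $2:1$ internal resonance, both well known in mechanics~\cite{NM}.

\step{Structure of the paper}

Section~\ref{sec:statements} contains the setting and the statements. In section~\ref{sec:main} we derive the main theorem from four propositions, and we construct the counterexamples. The propositions are proved in section~\ref{sec:aux}.

\section{Statements}\label{sec:statements}

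\subsection{Preliminary results}

We set $V:=D(B)$, with scalar product $(x,y)_{V}:=\langle Bx,By\rangle$ and norm $\|x\|:=|Bx|$. The phase space is $\HH:=V\times H$, with $\|(x,y)\|^{2}:=\|x\|^{2}+|y|^{2}$. Capital letters denote states, so that $U=(u,u')$, $W=(w,w')$, and so on.

Rescaling time, $A$, $B$, $\lambda$ and $f$ reduces any $\delta>0$ to $\delta=1$. Hence we lose nothing by assuming from now on that $\delta\in(0,1]$.

By \cite[Proposition~2.1]{GGH2}, every state in $\HH$, prescribed at any time, determines a unique solution $u\in C^{0}([0,+\infty),V)\cap C^{1}([0,+\infty),H)$. Its energy
$$E:=\frac12|u'|^{2}+J(u),\qquad J(x):=\frac12\|x\|^{2}-\frac{\lambda}{2}q(x)+\frac14q(x)^{2},$$
satisfies $E'=-\delta|u'|^{2}+\langle f,u'\rangle$. By Gronwall's lemma, the maps $U(s)\mapsto U(t)$ are locally bi-Lipschitz homeomorphisms of $\HH$.

Two solutions $u$ and $\tilde u$ are \emph{asymptotic} if $\|U(t)-\tilde U(t)\|\to0$ as $t\to+\infty$. The equivalence classes are called \emph{regimes}.

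The operator $K:=B^{-2}A$ is bounded, self-adjoint and nonnegative on $V$, because $(Kx,y)_{V}=\langle Ax,y\rangle$. The set of \emph{critical loads} is
$$\Sigma:=\{\mu\in\re: I-\mu K\mbox{ is not invertible on }V\}\subseteq(0,+\infty).$$
When $B=A$, this is the spectrum of $A$.

\begin{defn}[Admissible and resonant loads]
The load $\lambda$ is \emph{admissible} if $\Sigma\cap(-\infty,\lambda)$ consists of finitely many points $\lambda_{1}<\ldots<\lambda_{N}$, with $N\geq0$, and each $\ker(I-\lambda_{k}K)$ has dimension one.

When $B=A$, an admissible load is \emph{resonant} if
\begin{equation}
\lambda_{k}(\lambda-\lambda_{k})=2\lambda_{j}(\lambda_{j}-\lambda_{k})
\qquad\mbox{for some }1\leq k<j\leq N.
\label{defn:res}
\end{equation}
The \emph{exponent} of an admissible load is
$$p:=\begin{cases}
3 & \mbox{if }\lambda\in\Sigma,\\
3/2 & \mbox{if }\lambda\notin\Sigma,\ B=A,\mbox{ and $\lambda$ is not resonant},\\
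2 & \mbox{otherwise.}
\end{cases}$$
\end{defn}

\begin{rmk}[Equilibria]
The equilibria of the unforced equation are the zeros of
$$G(x):=x-(\lambda-q(x))Kx,$$
which is the gradient of $J$ in $V$. For an admissible load they are
$$\phi_{0}:=0,\qquad\phi_{\pm k}:=\pm\sigma_{k}e_{k}\quad(1\leq k\leq N),$$
where $e_{k}$ spans $\ker(I-\lambda_{k}K)$, $|e_{k}|=1$, and $\sigma_{k}>0$ is defined by $q(\sigma_{k}e_{k})=\lambda-\lambda_{k}$. We shall see that their Morse indices are
$$i_{0}:=N,\qquad i_{\pm k}:=k-1.$$
We call $\phi_{k}$ \emph{degenerate} if $k=0$ and $\lambda\in\Sigma$, and \emph{nondegenerate} otherwise. We also set
$$d_{k}(u,t):=\|U(t)-(\phi_{k},0)\|.$$
\end{rmk}

A \emph{Lipschitz graph of codimension $i$} is the graph of a Lipschitz map from an open subset of a closed subspace of $\HH$ of codimension $i$ into a complement of that subspace. A \emph{Lipschitz manifold of codimension $i$} is the image of such a graph under a locally bi-Lipschitz homeomorphism of $\HH$. If $i\geq1$, these sets are nowhere dense.

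\subsection{Main results and consequences}

\begin{thm}[Asymptotic behavior for every admissible load]\label{thm:main}
Let $A$ and $B$ satisfy (\ref{hp:AB}), and let $\lambda$ be an admissible load with exponent $p$. Then there are positive constants $\ep_{0}$, $M_{0}$, $\gamma_{0}$ such that, for every $\delta\in(0,1]$ and every continuous $f$ with
\begin{equation}
\bar f:=\lsup|f(t)|\leq\ep_{0}\,\delta^{p},
\label{hp:main}
\end{equation}
equation (\ref{eqn:main}) has exactly $2N+1$ regimes. More precisely, the following hold.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item \emph{(Alternative)} For every solution $u$ there is a unique $k\in\{-N,\ldots,N\}$ such that
\begin{equation}
\lsup d_{k}(u,t)\leq
\begin{cases}
M_{0}\,\bar f/\delta & \mbox{if $\phi_{k}$ is nondegenerate},\\
M_{0}\,\bar f^{\,1/3} & \mbox{if $\phi_{k}$ is degenerate}.
\end{cases}
\label{th:alt}
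\end{equation}
We denote by $\BB_{k}\subseteq\HH$ the set of initial data for which (\ref{th:alt}) holds.

\item \emph{(Asymptotic convergence)} If $u$ and $\tilde u$ have data in the same $\BB_{k}$, then as $t\to+\infty$
$$\|U(t)-\tilde U(t)\|=
\begin{cases}
O(e^{-\gamma_{0}\delta t}) & \mbox{if $\phi_{k}$ is nondegenerate},\\
O(t^{-1/2}) & \mbox{if $\phi_{k}$ is degenerate}.
\end{cases}$$

\item \emph{(Stable regimes)} The sets $\BB_{k}$ with $i_{k}=0$ are nonempty and open, and their union is dense in $\HH$.

\item \emph{(Unstable regimes)} If $i_{k}\geq1$, then $\BB_{k}$ is nonempty, and it is the union of an increasing sequence of Lipschitz manifolds of codimension $i_{k}$.
\end{enumerate}
\end{thm}

The constants depend only on $\Lambda,\lambda,\lambda_{1},\ldots,\lambda_{N}$ and, if $\lambda\notin\Sigma$, on a positive lower bound for the distance from $\lambda$ to $\Sigma$. The main theorems of~\cite{GGH1,GGH2} are contained in the case $N=1$, $\lambda\notin\Sigma$, $\delta=1$.

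\begin{thm}[Optimality]\label{thm:opt}
Let $A$ and $B$ satisfy (\ref{hp:AB}).
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item \emph{(Range of loads)} If $\lambda$ is not admissible, then for every $\ep>0$ and every integer $n$ there is a constant force with $|f|\leq\ep$ for which (\ref{eqn:main}) has at least $n$ stationary solutions.

\item \emph{(Size of the force)} Let $B=A$, and let $\lambda$ be admissible with exponent $p$. Let $\ep_{*}(\delta)$ be the supremum of all $\ep\geq0$ such that every continuous $f$ with $\bar f\leq\ep$ gives exactly $2N+1$ regimes. Then there is a constant $C_{0}$ such that, for all sufficiently small $\delta$,
$$\ep_{0}\,\delta^{p}\leq\ep_{*}(\delta)\leq C_{0}\,\delta^{p}.$$
\end{enumerate}
\end{thm}

\begin{cor}[Periodic forces]\label{cor:per}
In the setting of Theorem~\ref{thm:main}, let $f$ be $\tau$-periodic. Then (\ref{eqn:main}) has exactly $2N+1$ solutions that are almost periodic with values in $\HH$. They are all $\tau$-periodic, and every solution is asymptotic to one of them.
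\end{cor}

\begin{rmk}[Examples]
For the hinged beam the critical loads are $k^{2}\pi^{2}$. For the clamped beam they are $4k^{2}\pi^{2}$ and $4\alpha_{k}^{2}$, where $\alpha_{k}$ are the positive roots of $\tan\alpha=\alpha$. In both cases they are simple, so every $\lambda\in\re$ is admissible.

For the hinged beam, $\ep_{*}(\delta)$ has order $\delta^{3}$ if $\lambda=k^{2}\pi^{2}$. It has order $\delta^{2}$ if $\lambda$ is not critical and
$$\lambda=\pi^{2}\left(k^{2}+\frac{2j^{2}(j^{2}-k^{2})}{k^{2}}\right)\qquad\mbox{for some }1\leq k<j,$$
for instance if $\lambda=53\pi^{2}/2$. In all other cases, including the whole range considered in~\cite{GGH1}, it has order $\delta^{3/2}$.

For equation (\ref{eqn:ode}) the order is $\delta^{3/2}$ both in the single well and in the double well case. In particular, the power of $\delta$ in the condition of~\cite{haraux} recalled above cannot be improved.
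\end{rmk}

\begin{rmk}[Sharpness of (\ref{th:alt})]
Let $B=A$. If $Ae=\lambda e$ and $|e|=1$, then $u\equiv(\ep/\lambda^{2})^{1/3}e$ is a solution for $f\equiv\ep e$. Hence the exponent $1/3$ cannot be improved. If $N\geq1$ and $\Omega^{2}=2\lambda_{1}(\lambda-\lambda_{1})$, then $u=\phi_{1}+s\cos(\Omega t)e_{1}$ is a solution for a force of size $O(s\delta+s^{2})$. Hence the factor $1/\delta$ cannot be improved either.
\end{rmk}

\section{Proof of main results}\label{sec:main}

The letters $c$ and $C$ denote positive constants that may change from line to line. They never depend on $\delta$, on $f$, or on the solutions involved. We write $C_{\delta}$ when dependence on $\delta$ is allowed.

\subsection{Proof of Theorem~\ref{thm:main} -- Auxiliary results}

In the next four propositions $\lambda$ is admissible. The statements involve a radius $\rho\in(0,1/2]$, independent of $\delta$ and $f$, which is fixed in sections~\ref{sec:energies} and~\ref{sec:bound}. It is so small that distinct equilibria are at distance at least $4\rho$. We say that $u$ is \emph{trapped by} $\phi_{k}$ if $d_{k}(u,t)\leq\rho$ for all large $t$. The constants $M_{0}$, $\ep_{1}$, $\ep_{2}$, $\ep_{3}$, $\kappa$, $\gamma_{0}$ below are positive and independent of $\delta$ and $f$.

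\begin{prop}[Ultimate bound on trapped solutions]\label{prop:bound}
There is $M_{0}$ such that, if $\bar f<\delta^{p}$, then every solution trapped by $\phi_{k}$ satisfies (\ref{th:alt}).
\end{prop}

\begin{prop}[All solutions are trapped]\label{prop:trap}
There is $\ep_{1}$ such that, if $\bar f\leq\ep_{1}\delta^{p}$, then every solution is trapped by some equilibrium.
\end{prop}

The third result allows larger forces. This matters in the proof of Theorem~\ref{thm:opt}.

\begin{prop}[All equilibria trap some solution]\label{prop:exist}
There are $\ep_{2}$ and $\kappa$ with the following property. If $|f(t)|\leq\ep_{2}\delta$ for all $t\geq T$, then each $\phi_{k}$ traps at least one solution. If in addition $i_{k}=0$, then $\phi_{k}$ traps every solution with $d_{k}(u,T)\leq\kappa$.
\end{prop}

\begin{prop}[Solutions close to the same equilibrium]\label{prop:close}
There are $\ep_{3}\leq\rho$ and $\gamma_{0}$ with the following property. Set
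$$m:=\ep_{3}\delta^{1/2}\quad\mbox{if }p=3/2,\qquad\qquad m:=\ep_{3}\delta\quad\mbox{if }p\in\{2,3\}.$$
Assume that $|f(t)|\leq\ep_{3}\delta$ for all $t\geq T$, and let $\Sk_{k,T}$ be the set of solutions such that $\sup_{t\geq T}d_{k}(u,t)<m$. Then, for all $u,\tilde u\in\Sk_{k,T}$ and $t\geq T$,
\begin{equation}
\|U(t)-\tilde U(t)\|\leq
\begin{cases}
C_{\delta}\,e^{-\gamma_{0}\delta(t-T)} & \mbox{if $\phi_{k}$ is nondegenerate},\\
C_{\delta}\,(1+t-T)^{-1/2} & \mbox{if $\phi_{k}$ is degenerate}.
\end{cases}
\label{th:close}
\end{equation}
Moreover, $\{U(T):u\in\Sk_{k,T}\}$ is a (possibly empty) Lipschitz graph of codimension $i_{k}$.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main} -- Conclusion}

We choose $\ep_{0}<\min\{1,\ep_{1},\ep_{2},\ep_{3}\}$ such that $M_{0}\ep_{0}^{1/3}<\min\{\kappa,\ep_{3}\}$. Under assumption (\ref{hp:main}), the right-hand side of (\ref{th:alt}) is then less than both $\kappa$ and $m$.

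\step{Alternative and asymptotic convergence}

Statement~(1) follows from Propositions~\ref{prop:trap} and~\ref{prop:bound}. The index $k$ is unique because $m\leq\rho$. For a solution $u$, the following three properties are therefore equivalent: its data lie in $\BB_{k}$; it is trapped by $\phi_{k}$; it belongs to $\Sk_{k,T}$ for all large $T$. Statement~(2) now follows from (\ref{th:close}).

\step{Stable and unstable regimes}

Every $\BB_{k}$ is nonempty by Proposition~\ref{prop:exist}. Hence there are exactly $2N+1$ regimes.

The set $\BB_{k}$ is the increasing union of the sets $\{U(0):u\in\Sk_{k,T}\}$, where $T$ ranges over large integers. By Proposition~\ref{prop:close}, these are Lipschitz manifolds of codimension $i_{k}$. This proves statement~(4). It also shows that the sets $\BB_{k}$ with $i_{k}\geq1$ are meager, so the union of the others is dense by Baire's theorem.

Finally, let $i_{k}=0$ and let $u$ have data in $\BB_{k}$. For $T$ large we have $d_{k}(u,T)<\kappa$, and $|f|\leq\ep_{2}\delta$ on $[T,+\infty)$. The first inequality persists for nearby data, so $\BB_{k}$ is open by Proposition~\ref{prop:exist}.\qed

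\subsection{Proof of Corollary~\ref{cor:per}}

Given $k$, take $T$ and $u\in\Sk_{k,T}$. For every positive integer $j$, the solution $u(\cdot+j\tau)$ also belongs to $\Sk_{k,T}$. By (\ref{th:close}), $\{U(n\tau)\}$ is a Cauchy sequence. Its limit is a fixed point of the period map. The corresponding $\tau$-periodic solution stays within distance $m$ of $(\phi_{k},0)$, so it is trapped by $\phi_{k}$.

By Theorem~\ref{thm:main}, every solution is asymptotic to one of these $2N+1$ solutions. There are no other almost periodic solutions, because an almost periodic function that tends to zero vanishes identically.\qed

\subsection{Proof of Theorem~\ref{thm:opt}}

\step{Loads that are not admissible}

If $\Sigma\cap(-\infty,\lambda)$ is finite, its points are isolated in $\Sigma$, and hence they correspond to eigenvalues of $K$. One of them is multiple, and then there is a continuum of equilibria for $f=0$.

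Otherwise, fix distinct points $\mu_{1},\ldots,\mu_{n}$ in $\Sigma\cap(-\infty,\lambda)$, and set $T_{j}:=I-\mu_{j}K$. For small $\eta>0$, let $V_{j}\neq\{0\}$ be the spectral subspace of $K$ for the interval $[1/\mu_{j}-\eta,1/\mu_{j}+\eta]$. These subspaces are mutually orthogonal in $V$. On $V_{j}$, the operator $T_{j}$ has norm $O(\eta)$, while $K$ and the $T_{i}$ with $i\neq j$ have inverses bounded independently of $\eta$. Choose $x_{j}\in V_{j}$ with $q(x_{j})=1$, and set
$$g:=\sum_{j}t_{j}T_{j}x_{j},\qquad u_{i}:=t_{i}x_{i}+\sum_{j\neq i}t_{j}T_{i}^{-1}T_{j}x_{j},$$
so that $T_{i}u_{i}=g$. The conditions $q(u_{i})=\lambda-\mu_{i}$ form a linear system for $(t_{1}^{2},\ldots,t_{n}^{2})$ with matrix $I+O(\eta^{2})$. For small $\eta$ it has a bounded solution with positive entries. Then the $u_{i}$ are distinct and $G(u_{i})=g$. This means that they are stationary solutions for the force $f:=AK^{-1}g$, whose norm is $O(\eta)$. Statement~(1) is proved.

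\step{Strategy for statement (2)}

The lower bound follows from Theorem~\ref{thm:main}. For the upper bound we construct a periodic force with $\sup|f|\leq C\delta^{p}$ and two distinct periodic solutions, with the same period, whose distance from one and the same equilibrium tends to zero with $\delta$.

For small $\delta$ both solutions are trapped by that equilibrium, and they are not asymptotic. Since $p>1$, Proposition~\ref{prop:exist} provides solutions trapped by each of the other $2N$ equilibria. Hence there are at least $2N+2$ regimes.

If $p=2$, we use the resonance. If $p=3$, we set $\mu:=\lambda$. If $p=3/2$, we take any $\mu\in\Sigma$. In the last two cases the construction depends on whether $\mu$ is an eigenvalue of $A$. If $Ae=\mu e$ and $|e|=1$, then for $u=x(t)e$ and $f=f_{0}(t)e$ equation (\ref{eqn:main}) becomes
\begin{equation}
x''+\delta x'+\mu(\mu-\lambda)x+\mu^{2}x^{3}=f_{0}(t).
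\label{eqn:mode}
\end{equation}

We also need an explicit solution of a Hill equation, of a type that goes back to~\cite{CDS}. For $\omega>0$, direct differentiation shows that
\begin{equation}
y(t):=\sin(\omega t)\exp\left(-\frac{\delta}{4\omega}\sin2\omega t\right)
\quad\mbox{solves}\quad
y''+\delta y'+(\omega^{2}+P(t))y=0,
\label{eqn:hill}
\end{equation}
where
$$P(t):=-2\delta\omega\sin2\omega t+\frac{\delta^{2}}{2}\cos2\omega t-\frac{\delta^{2}}{4}\cos^{2}2\omega t.$$

\step{Resonant load}

Let $k<j$ be as in (\ref{defn:res}). We use (\ref{eqn:hill}) with $\omega^{2}:=\lambda_{j}(\lambda_{j}-\lambda_{k})$. Since $\lambda_{k}\sigma_{k}^{2}=\lambda-\lambda_{k}$, resonance means that $4\omega^{2}=2\lambda_{k}^{2}\sigma_{k}^{2}$. For small $\delta$, define $x(t)>0$ by
$$\lambda_{k}x^{2}+\lambda_{j}\delta^{2}y^{2}=\lambda-\lambda_{k}+P/\lambda_{j},$$
and set $u_{\pm}:=xe_{k}\pm\delta ye_{j}$. The left-hand side above is $q(u_{\pm})$. By (\ref{eqn:hill}), both functions solve (\ref{eqn:main}) with
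$$f:=\left(x''+\delta x'+\frac{\lambda_{k}}{\lambda_{j}}Px\right)e_{k}.$$
We have $x=\sigma_{k}+P/(2\lambda_{k}\lambda_{j}\sigma_{k})+O(\delta^{2})$ in the $C^{2}$ norm, and $P''=-4\omega^{2}P+O(\delta^{2})$. Therefore
$$f=\frac{2\lambda_{k}^{2}\sigma_{k}^{2}-4\omega^{2}}{2\lambda_{k}\lambda_{j}\sigma_{k}}\,P\,e_{k}+O(\delta^{2})=O(\delta^{2}).$$

\step{Eigenvalue $\mu=\lambda$}

Take $y$ and $P$ from (\ref{eqn:hill}), with $1$ in place of $\delta$ and with $\omega=3$. Then $|P|\leq27/4$ and $y^{2}<2$, so the relation $3z^{2}+y^{2}=9+P$ defines a smooth periodic function $z>0$. Since
$$(z+y)^{3}-(z-y)^{3}=2(3z^{2}+y^{2})y,$$
the functions $X_{\pm}:=z\pm y$ solve $X''+X'+X^{3}=F$ with the same periodic $F$. Hence $x_{\pm}(t):=\lambda^{-1}\delta X_{\pm}(\delta t)$ solve (\ref{eqn:mode}) with $f_{0}(t)=\lambda^{-1}\delta^{3}F(\delta t)$.

\step{Eigenvalue $\mu\neq\lambda$}

We center (\ref{eqn:mode}) at a minimum point of its potential, and we rescale time and the unknown by factors independent of $\delta$. We are led to
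$$z''+s^{2}z'+z+\alpha z^{2}+\beta z^{3}=s^{3}F\cos\omega t,\qquad\omega^{2}=1+\nu s^{2}.$$
Here $s^{2}$ is a fixed multiple of $\delta$, and $(\alpha,\beta)$ equals $(0,1)$ if $\mu>\lambda$ and $(3/2,1/2)$ if $\mu<\lambda$. The constants $F$ and $\nu$ are at our disposal.

We look for solutions $z(t)=sY(\omega t)$, where $Y(\tau)$ is $2\pi$-periodic and
$$Y''+Y=-s\alpha Y^{2}-s^{2}\left(\nu Y''+\omega Y'+\beta Y^{3}-F\cos\tau\right).$$
Write $Y=\mathrm{Re}(\zeta e^{i\tau})+Y_{\perp}$, where $\zeta\in\mathbb{C}$ and $Y_{\perp}$ has no first harmonic. For bounded $\zeta$ and small $s$, the implicit function theorem in periodic $C^{2}$ functions solves the equation for all harmonics but the first. It gives $Y_{\perp}$ as a smooth function of $(\zeta,s)$, with
$$Y_{\perp}=s\alpha\left(-\frac12|\zeta|^{2}+\frac16\mathrm{Re}(\zeta^{2}e^{2i\tau})\right)+O(s^{2}).$$
The equation for the first harmonic, divided by $s^{2}$, is then smooth in $(\zeta,s)$. At $s=0$ it reads
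$$(\gamma|\zeta|^{2}-\nu+i)\zeta=F,\qquad\gamma:=\frac34\beta-\frac56\alpha^{2}\in\left\{\frac34,-\frac32\right\}.$$

Choose $\nu:=3\,\mathrm{sign}\,\gamma$ and $F:=2|\gamma|^{-1/2}$. The solutions $\zeta$ correspond bijectively to the positive roots $\xi=|\gamma||\zeta|^{2}$ of
$$\xi\left((\xi-3)^{2}+1\right)=4,$$
which are $2$ and $2\pm\sqrt2$. The real Jacobian determinant with respect to $\zeta$ equals the derivative of this cubic, so it does not vanish at these roots. The three solutions therefore persist for small $s$. They give three periodic solutions within $O(\delta^{1/2})$ of an equilibrium, for one force of size $O(\delta^{3/2})$.

\step{Spectral point that is not an eigenvalue}

In this case $\mu\geq\lambda$, by admissibility. Set $L:=A^{2}-\lambda A$, and define $\omega>0$ and $h>0$ by
$$\omega^{2}-\mu(\mu-\lambda)=3\delta\omega,\qquad h^{2}=\delta\omega/\mu.$$
Then $h=O(\delta^{1/2})$ if $\mu>\lambda$, and $h=O(\delta)$ if $\mu=\lambda$. In both cases $h^{3}=O(\delta^{p})$.

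The spectral subspace $H_{\eta}$ of $A$ for $[\mu-\eta,\mu+\eta]$ has infinite dimension. Choose $a,b\in H_{\eta}$ with $q(a)=q(b)=1$ and $\langle Aa,b\rangle=0$, and set $y(t):=a\cos\omega t+b\sin\omega t$. For a smooth function $v:\re\to H_{\eta}$, the functions $u_{\pm}:=v\pm hy$ solve (\ref{eqn:main}) with the same force if and only if
\begin{equation}
(q(v)+h^{2})y+2\langle Av,y\rangle v=z,\qquad\mbox{where }z:=A^{-1}(\omega^{2}y-\delta y'-Ly).
\label{eqn:rot}
\end{equation}
Write $z=\alpha(t)y+z_{\perp}$ with $\langle Az_{\perp},y\rangle=0$. Then $v:=Sy+z_{\perp}/(2S)$ solves (\ref{eqn:rot}), provided that the scalar function $S$ satisfies
$$3S^{2}+\frac{q(z_{\perp})}{4S^{2}}=\alpha-h^{2}.$$

Let $\eta\to0$ with $\delta$ fixed. In the $C^{2}$ norm with respect to $t$, we have
$$\alpha=3h^{2}+o(1),\qquad z_{\perp}=-h^{2}y'/\omega+o(1),\qquad q(z_{\perp})=h^{4}+o(1).$$
The limit equation for $S$ has the simple root $h/\sqrt2$. Hence for small $\eta$ there is a smooth periodic solution $S$, and
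$$v=\frac{h}{\sqrt2}\left(y-\frac{y'}{\omega}\right)+o(1).$$
Thus $u_{+}''+Lu_{+}=-3\delta\omega u_{+}+o(1)$, and the common force is $O(\delta\omega h+h^{3})+o(1)$. For $\eta$ small enough this is $O(h^{3})$. The proof of Theorem~\ref{thm:opt} is complete.\qed

\section{Proof of auxiliary results}\label{sec:aux}

\subsection{Some useful facts}

We use the following three standard facts.
\begin{itemize}
\item[(F1)] Let $\nu>0$, and let $y$ and $\psi$ be bounded real functions on a half-line, with $\psi$ continuous and $y''+\delta y'-\nu y=\psi$. Then $\limsup|y|\leq\nu^{-1}\limsup|\psi|$ as $t\to+\infty$. This is \cite[Lemma~4.2]{GGH1} after rescaling time.

\item[(F2)] A continuous map from a ball $\{|\xi|\leq\kappa\}\subseteq\re^{n}$ to $\re^{n}$ that is the identity on the boundary has a zero. This is a form of Brouwer's theorem.

\item[(F3)] If $y\in C^{0}(H)\cap C^{1}(V')$ and $z\in C^{0}(V)\cap C^{1}(H)$, then $\langle y,z\rangle$ is of class $C^{1}$ and obeys the product rule. Together with the linear energy identity, this justifies the differentiation of our corrected energies.
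\end{itemize}

\subsection{Local notation and energies}\label{sec:energies}

Fix an equilibrium $\phi=\phi_{k}$, and set $\ell(x):=\langle A\phi,x\rangle$. The function $w:=u-\phi$ solves
\begin{equation}
w''+\delta w'+Lw+n(w)=f,
\label{eqn:w}
\end{equation}
where
\begin{align*}
Lx&:=B^{2}x-(\lambda-q(\phi))Ax+2\ell(x)A\phi,\\
n(x)&:=2\ell(x)Ax+q(x)A\phi+q(x)Ax.
\end{align*}
The term $n(x)$ is the gradient in $H$ of $\ell(x)q(x)+q(x)^{2}/4$.

\step{The linearized operator}

By (\ref{hp:AB}) and the Kato--Rellich theorem, $L$ is self-adjoint on $D(B^{2})$. Its form domain is $V$, and
\begin{equation}
\left|\langle Lx,x\rangle-\|x\|^{2}\right|\leq Cq(x)\leq C\|x\|\,|x|.
\label{est:form}
\end{equation}
In particular $L\geq-C$. The form of $L$ is represented in $V$ by
$$\widehat L:=I-(\lambda-q(\phi))K+2(K\phi,\cdot)_{V}K\phi.$$
If $k=0$, this is $I-\lambda K$. If $k\neq0$, it is positive on the line through $\phi$, and it equals $I-\lambda_{|k|}K$ on the orthogonal complement in $V$. In all cases the negative spectrum of $\widehat L$ consists of $i_{k}$ simple eigenvalues, and $\widehat L$ is invertible if $\phi$ is nondegenerate.

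By the min-max principle, the spectral subspace $H_{-}$ of $L$ for $(-\infty,0)$ has dimension $i_{k}$, and $L\leq-c$ on $H_{-}$. Let $H_{+}$ be its orthogonal complement in $H$. We write $x=x_{+}+x_{-}$ accordingly, and we set
$$\Pi x:=x_{+}-x_{-},\qquad[x]^{2}:=\langle Lx,\Pi x\rangle=\left|\,|L|^{1/2}x\right|^{2}.$$
Since $\langle Lx,x\rangle=[x]^{2}-2[x_{-}]^{2}$, from (\ref{est:form}) we obtain, for all $x\in V$,
\begin{gather}
\|x_{-}\|+[x_{-}]\leq C|x_{-}|,\qquad c|x_{-}|\leq[x_{-}]\leq[x]\leq C\|x\|,
\label{est:minus}\\
\|x\|^{2}\leq[x]^{2}+Cq(x),\qquad\|x\|^{2}\leq C\left([x]^{2}+|x|^{2}\right).
\label{est:plus}
\end{gather}
If $\phi$ is nondegenerate, then also $\|x\|\leq C\|\widehat Lx\|\leq C[x]$, because $|\langle Lx,y\rangle|\leq[x][y]\leq C[x]\|y\|$.

For $X=(x,y)\in\HH$ we set
$$\DD(X):=|y|^{2}+[x]^{2},\qquad\DD_{*}(X):=\DD(X)+\|X\|^{4},\qquad X^{\sharp}:=(x_{+},y).$$
We write $\simeq$ for two-sided bounds with constants $c$ and $C$. For $\|X\|\leq1$ the previous inequalities give
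\begin{equation}
\DD_{*}\simeq\DD+q(x)^{2}\quad\mbox{always},\qquad
\DD_{*}\simeq\DD\simeq\|X\|^{2}\quad\mbox{if $\phi$ is nondegenerate}.
\label{est:D}
\end{equation}

\step{The quadratic energy}

We define
$$Q(X):=\frac12|y|^{2}+\frac12\langle Lx,x\rangle+\frac{\delta}{2}\langle y,\Pi x\rangle+\frac{\delta^{2}}{4}\langle x,\Pi x\rangle.$$
We have $\langle x,\Pi x\rangle=|x|^{2}-2|x_{-}|^{2}$ and $\frac{\delta}{2}|y||x|\leq\frac13|y|^{2}+\frac{3}{16}\delta^{2}|x|^{2}$. Together with (\ref{est:minus}) and (\ref{est:plus}), this gives
\begin{equation}
c\left(\DD+\delta^{2}\|X\|^{2}\right)-C|x_{-}|^{2}\leq Q(X)\leq C\left(\DD+\delta^{2}\|X\|^{2}\right).
\label{est:Q}
\end{equation}
From $\frac{\delta}{2}|y||x_{-}|\leq\frac14|y|^{2}+\frac{\delta^{2}}{4}|x_{-}|^{2}$ we also get
\begin{equation}
Q(X)\leq C\|X^{\sharp}\|^{2}-c|x_{-}|^{2}.
\label{est:Q-cone}
\end{equation}
If $x''+\delta x'+Lx=g$ and $X=(x,x')$, then
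\begin{align}
Q(X)'&=-\delta|x'|^{2}+\frac{\delta}{2}\langle x',\Pi x'\rangle-\frac{\delta}{2}[x]^{2}+\left\langle g,x'+\frac{\delta}{2}\Pi x\right\rangle\nonumber\\
&\leq-\frac{\delta}{2}\DD(X)+\left\langle g,x'+\frac{\delta}{2}\Pi x\right\rangle.
\label{est:Q'}
\end{align}

\step{The local energy}

We set $\Psi(X):=Q(X)+\ell(x)q(x)+q(x)^{2}/4$. If $\rho$ is small enough, then for $\|X\|\leq\rho$ we have
\begin{gather}
\DD+\langle n(x),\Pi x\rangle\geq c\,\DD_{*},\qquad|n(x)|\leq C\,\DD_{*}^{3/4},
\label{est:n}\\
c\left(\DD_{*}+\delta^{2}\|X\|^{2}\right)-C|x_{-}|^{2}\leq\Psi(X)\leq C\left(\DD_{*}+\delta^{2}\|X\|^{2}\right),
\label{est:Psi}
\end{gather}
with constants that do not change if $\rho$ is decreased.

Indeed, in the nondegenerate case $|n(x)|\leq C\|x\|^{2}$, and the terms of degree at least three are $O(\rho\|X\|^{2})$. So the claims follow from (\ref{est:D}) and (\ref{est:Q}). In the degenerate case $\ell=0$ and $|n(x)|\leq C\|x\|^{3}$. Moreover,
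$$\langle n(x),\Pi x\rangle=q(x)^{2}-2q(x)\langle Ax,x_{-}\rangle\geq q(x)^{2}-C\|x\|^{3}[x]\geq q(x)^{2}-C\rho\,\DD_{*},$$
and we conclude again by (\ref{est:D}) and (\ref{est:Q}).

Now let $0<\ep\leq\delta$, and define
$$\begin{array}{lll}
b:=\ep^{2}/\delta^{2}, & \beta:=b, & \mbox{if $\phi$ is nondegenerate},\\[0.5ex]
b:=\ep^{2}/\delta^{2}+\ep^{4/3},\quad & \beta:=b+\delta^{2}b^{1/2},\quad & \mbox{if $\phi$ is degenerate}.
\end{array}$$
Consider a solution to (\ref{eqn:w}) at a time when $\|W\|\leq\rho$ and $|f|\leq\ep$. By (\ref{est:Q'}) and (\ref{est:n}),
$$\Psi(W)'\leq-c\delta\,\DD_{*}(W)+\ep|w'|+\delta\ep|w|\leq-c\delta\,\DD_{*}(W)+C\delta b.$$
In the last step we used Young's inequality, the bound $|w'|\leq\DD_{*}^{1/2}$, and the bound $|w|\leq C\DD_{*}^{1/2}$ (nondegenerate case) or $|w|\leq C\DD_{*}^{1/4}$ (degenerate case).

If $\Psi(W)'>-\delta b$, it follows that $\DD_{*}(W)\leq Cb$, and then $\Psi(W)\leq C\beta$ by (\ref{est:Psi}). Hence there is a constant $C_{1}$ such that, whenever $\|W\|\leq\rho$ and $|f|\leq\ep$,
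\begin{equation}
\Psi(W)\geq C_{1}\beta\quad\Longrightarrow\quad\Psi(W)'\leq-\delta b.
\label{est:barrier}
\end{equation}

\subsection{Proof of Proposition~\ref{prop:bound}}\label{sec:bound}

Take $\ep\in(\bar f,\delta^{p})$, and set
$$Z:=\lsup\left(\DD_{*}(W)+\delta^{2}\|W\|^{2}\right).$$
Since the solution is trapped, $Z\leq C\rho^{2}$, and (\ref{est:barrier}) gives $\limsup\Psi(W)\leq C_{1}\beta$.

We apply (F1) to the components of (\ref{eqn:w}) along an orthonormal basis of $H_{-}$ made of eigenvectors of $L$. Thanks to (\ref{est:n}), we find
$$\lsup|w_{-}|\leq C\left(\ep+Z^{3/4}\right).$$
No factor $1/\delta$ appears here. Since $\ep^{2}\leq\beta$, estimate (\ref{est:Psi}) now yields $Z\leq C\beta+CZ^{3/2}$. We fix $\rho$, once and for all, so small that the last term is at most $Z/2$. Then $Z\leq C\beta$.

In the nondegenerate case this gives $\limsup\|W\|\leq C\ep/\delta$. In the degenerate case $\ep\leq\delta^{3}$, hence $b\leq2\ep^{4/3}$ and $\beta\leq C\delta^{2}\ep^{2/3}$. Since $\delta^{2}\limsup\|W\|^{2}\leq Z$, we obtain $\limsup\|W\|\leq C\ep^{1/3}$. We conclude by letting $\ep\to\bar f$.\qed

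\subsection{Proof of Proposition~\ref{prop:trap}}

Let $\ep_{1}\leq1/2$ and $\ep:=2\ep_{1}\delta^{p}$. We consider only times beyond which $|f|\leq\ep\leq\delta$.

\step{Absorbing ball}

The function $F:=E+\frac{\delta}{2}\langle u,u'\rangle+\frac{\delta^{2}}{4}|u|^{2}$ satisfies
$$c\left(\|U\|^{2}+q(u)^{2}\right)-C\leq F\leq C\left(\|U\|^{2}+q(u)^{2}\right)$$
and
$$F'=-\frac{\delta}{2}\left(\|U\|^{2}-\lambda q(u)+q(u)^{2}\right)+\left\langle f,u'+\frac{\delta}{2}u\right\rangle\leq-c\delta F+C\delta.$$
Hence there is $R_{0}$, independent of $\delta$, $f$ and $u$, such that $\|U(t)\|\leq R_{0}$ for large $t$. From now on we consider only such times.

\step{Lower bound for the gradient}

Let $\alpha:=1$ if $\lambda\notin\Sigma$, and $\alpha:=1/3$ if $\lambda\in\Sigma$. We claim that
\begin{equation}
\min_{k}\|x-\phi_{k}\|\leq C\|G(x)\|^{\alpha}\qquad\mbox{whenever }\|x\|\leq R_{0}.
\label{est:grad}
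\end{equation}
If $\|x\|\leq\rho$, we use the notation of section~\ref{sec:energies} with $\phi=0$. By (\ref{est:n}),
$$C\|G(x)\|\,\|x\|\geq(G(x),\Pi x)_{V}=[x]^{2}+\langle n(x),\Pi x\rangle\geq c\,\DD_{*}(x,0)\geq c\|x\|^{1+1/\alpha},$$
which gives (\ref{est:grad}).

If $\rho\leq\|x\|\leq R_{0}$, we may assume that $g:=\|G(x)\|$ is small. Set $\mu:=\lambda-q(x)$. From
$$\rho^{2}\leq\|x\|^{2}=(G(x),x)_{V}+\mu q(x)\leq R_{0}g+|\lambda|q(x)$$
we deduce that $q(x)\geq c$, namely $\mu\leq\lambda-c$. By the spectral theorem, the spectrum of $K$ contains a point $s$ with $|1-\mu s|\leq g/\rho$. Since $|\mu|\leq C$, we have $s\geq c$ and $|\mu-1/s|\leq Cg$. Thus $1/s$ is a critical load below $\lambda$, say $\lambda_{j}$, and $\|(I-\lambda_{j}K)x\|\leq Cg$.

Since $1/\lambda_{j}$ is a simple isolated eigenvalue of $K$, it follows that $x=\sigma\phi_{j}+O(g)$ for some real $\sigma$. Finally, $q(x)=\lambda-\lambda_{j}+O(g)$ gives $\sigma^{2}=1+O(g)$. This proves (\ref{est:grad}).

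\step{A strict Lyapunov function}

From $(Kx,y)_{V}=\langle x,Ay\rangle$ we get $\|Kx\|\leq C|x|$, so $K$ extends to a bounded operator on $H$. Hence $G(u)\in C^{0}(V)\cap C^{1}(H)$, with
$$G(u)'=u'-(\lambda-q(u))Ku'+2\langle Au,u'\rangle Ku,\qquad|G(u)'|\leq C|u'|.$$
For a constant $\eta>0$ we set
$$\Phi:=E+\eta\delta\langle u',G(u)\rangle,\qquad\Delta:=\left(|u'|^{2}+\|G(u)\|^{2}\right)^{1/2}.$$
Then
$$\Phi'=-\delta|u'|^{2}+\langle f,u'\rangle+\eta\delta\left(-\|G(u)\|^{2}+\langle f-\delta u',G(u)\rangle+\langle u',G(u)'\rangle\right).$$
Fixing $\eta$ small, we obtain $\Phi'\leq-c\delta\Delta^{2}+C\ep^{2}/\delta$. Therefore, if $\theta$ is a large enough constant times $\ep/\delta$,
\begin{equation}
\Delta\geq\theta\quad\Longrightarrow\quad\Phi'\leq-c\delta\Delta^{2}.
\label{est:Phi'}
\end{equation}

\step{Slow times}

We call $t$ \emph{slow} if $\Delta(t)\leq\theta$. The set of slow times is closed. It is unbounded because of (\ref{est:Phi'}), since $\Phi$ is bounded. As $2\alpha(p-1)\geq1$, we have $\theta^{2\alpha}\leq C\ep_{1}^{2\alpha}\delta$.

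Let $\ep_{1}$ be small. By (\ref{est:grad}), each slow time $t$ has a unique \emph{label} $k$ such that $d_{k}(u,t)\leq C\theta^{\alpha}<\rho/2$. Since $G(\phi_{k})=0$, at such a time
\begin{equation}
|\Phi(t)-J(\phi_{k})|\leq Cd_{k}(u,t)^{2}\leq C\ep_{1}^{2\alpha}\delta.
\label{est:slow}
\end{equation}

\step{Conclusion}

After discarding a bounded time interval, we may assume that every label that occurs does so at arbitrarily large times. Among these labels, let $k$ minimize $J(\phi_{k})$, and let $t_{0}$ be a slow time with label $k$. We show that $d_{k}(u,t)<\rho$ for all $t\geq t_{0}$.

Otherwise, let $t_{*}>t_{0}$ be the first time with $d_{k}(u,t_{*})=\rho$. This time is not slow. Let $t_{1}$ be the last slow time before $t_{*}$, and let $t_{2}$ be the first one after it. The label of $t_{1}$ is $k$. The derivative
$$\frac{d}{dt}d_{k}(u,t)^{2}=2\left\langle f-\delta u'+(\lambda-q(u))Au-B^{2}\phi_{k},u'\right\rangle$$
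is bounded by a constant $C$. Hence $(t_{1},t_{*})$ contains an interval of length at least $c$ on which $\rho/2\leq d_{k}\leq\rho$. On this interval the state is at distance at least $\rho/2$ from all equilibria, so $\Delta\geq c$ by (\ref{est:grad}).

Applying (\ref{est:Phi'}) on $(t_{1},t_{2})$, we get $\Phi(t_{2})\leq\Phi(t_{1})-c\delta$. If $j$ is the label of $t_{2}$, then (\ref{est:slow}) gives
$$J(\phi_{j})\leq J(\phi_{k})-c\delta+C\ep_{1}^{2\alpha}\delta.$$
For $\ep_{1}$ small this contradicts the choice of $k$.\qed

\subsection{Proof of Proposition~\ref{prop:exist}}

We use the notation of section~\ref{sec:energies} with $\ep:=\ep_{2}\delta$, so that $\beta\leq C\ep_{2}^{2/3}$. Let $C_{2}\geq1$ be such that $\|\xi\|\leq C_{2}|\xi|$ on $H_{-}$. We first choose $\kappa$ small, and then $\ep_{2}$ so small that $\ep\leq\kappa^{2}$ and $\beta\leq\kappa^{2}$.

Let $\|W(T)\|\leq C_{2}\kappa$. As long as $\|W\|\leq\rho$, implication (\ref{est:barrier}) gives $\Psi(W)\leq C\kappa^{2}$. As long as also $|w_{-}|\leq\kappa$, estimate (\ref{est:Psi}) gives $\DD_{*}(W)\leq C\kappa^{2}$, and therefore
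\begin{equation}
\|W\|\leq C\kappa^{1/2}<\rho,\qquad|f-n(w)|\leq C\kappa^{3/2}.
\label{est:stay}
\end{equation}
By continuity, (\ref{est:stay}) holds as long as $|w_{-}|\leq\kappa$. If $i_{k}=0$, this completes the proof.

If $i_{k}\geq1$, consider the data $W(T)=(\xi,0)$ with $\xi\in H_{-}$ and $|\xi|\leq\kappa$. Suppose that none of these solutions is trapped by $\phi_{k}$. Then for each $\xi$ there is a first time $\tau(\xi)\geq T$ at which $h:=|w_{-}|^{2}$ equals $\kappa^{2}$. At this time $h'\geq0$ and, by (\ref{est:stay}),
$$h''+\delta h'=2|w_{-}'|^{2}+2[w_{-}]^{2}+2\langle f-n(w),w_{-}\rangle\geq c\kappa^{2}-C\kappa^{5/2}>0.$$
So either $h'>0$, or $h'=0$ and $h''>0$. In both cases $h>\kappa^{2}$ immediately after $\tau(\xi)$. By continuous dependence on the data, $\tau$ is therefore continuous. The map $\xi\mapsto w_{-}(\tau(\xi))$ is continuous, has no zeros, and is the identity when $|\xi|=\kappa$. This contradicts~(F2).\qed

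\subsection{Proof of Proposition~\ref{prop:close}}

Let $u=\phi+w$ and $\tilde u=\phi+\tilde w$ be two solutions. We consider them on an interval contained in $[T,+\infty)$ on which $\|W\|\leq m$ and $\|\tilde W\|\leq m$. We set
$$r:=w-\tilde w,\qquad\bar w:=\frac{w+\tilde w}{2},\qquad a:=\frac{q(w)+q(\tilde w)}{2}=q(\bar w)+\frac14q(r).$$
Then $r''+\delta r'+Lr=-g_{1}-g_{2}$, where
\begin{align*}
g_{1}&:=2\ell(r)A\bar w+2\ell(\bar w)Ar+2\langle A\bar w,r\rangle A\phi, & |g_{1}|&\leq Cm\|r\|,\\
g_{2}&:=aAr+2\langle A\bar w,r\rangle A\bar w, & |g_{2}|&\leq Cm^{2}\|r\|.
\end{align*}
For $\ep_{3}$ small, we construct a continuous function $\Theta$ of the pair $(W,\tilde W)$ such that, with $R=(r,r')$,
\begin{gather}
c\delta^{2}\|R\|^{2}-C|r_{-}|^{2}\leq\Theta\leq C\|R^{\sharp}\|^{2}-c|r_{-}|^{2},
\label{est:Theta}\\
\Theta'\leq-c\delta\,\DD_{*}(R).
\label{est:Theta'}
\end{gather}
In the first two cases below we take $\Theta:=Q(R)$, so that (\ref{est:Theta}) follows from (\ref{est:Q}) and (\ref{est:Q-cone}).

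\step{Nondegenerate case with $p\geq2$ or $k=0$}

If $p\geq2$, then $m=\ep_{3}\delta$. If $k=0$, then $g_{1}=0$. In both situations $|g_{1}+g_{2}|\leq C\ep_{3}\delta\|r\|$. Thus (\ref{est:Theta'}) follows from (\ref{est:Q'}) and (\ref{est:D}).

\step{Degenerate case}

Here $g_{1}=0$ and $m=\ep_{3}\delta$. The quantity $\DD(R)$ no longer controls $\|r\|^{2}$, and we use the sign of the nonlinear term. Since $\langle A\bar w,r_{-}\rangle^{2}\leq aq(r_{-})$, from (\ref{est:minus}) and (\ref{est:plus}) we obtain
\begin{align*}
\langle g_{2},\Pi r\rangle&=a\left(q(r_{+})-q(r_{-})\right)+2\langle A\bar w,r_{+}\rangle^{2}-2\langle A\bar w,r_{-}\rangle^{2}\\
&\geq a\left(q(r_{+})-3q(r_{-})\right)\geq ca\|r\|^{2}-Cm^{2}[r]^{2}.
\end{align*}
Similarly, $a\leq Cm^{2}$ and $\langle A\bar w,r\rangle^{2}\leq aq(r)$ give $|g_{2}|\leq Cm\,a^{1/2}\|r\|$. Hence
$$|\langle g_{2},r'\rangle|\leq C\ep_{3}\delta\left(|r'|^{2}+a\|r\|^{2}\right).$$
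For $\ep_{3}$ small, (\ref{est:Q'}) yields $\Theta'\leq-c\delta(\DD(R)+a\|r\|^{2})$. Since $a\geq q(r)/4$, we have $a\|r\|^{2}\geq cq(r)^{2}$, and (\ref{est:Theta'}) follows from (\ref{est:D}).

\step{Case $p=3/2$ with $k\neq0$}

Now $B=A$, and by symmetry we may assume that $k>0$. The term $\langle g_{1},r'\rangle$ is too large to be absorbed, so we write it as a time derivative up to a small error.

Set $\Omega^{2}:=2\lambda_{k}(\lambda-\lambda_{k})$. We have $L=\chi(A)$, where $\chi(\lambda_{k})=\Omega^{2}$ and $\chi(\mu)=\mu(\mu-\lambda_{k})$ for $\mu\neq\lambda_{k}$. The function $\Omega^{2}-4\chi$ does not vanish at $\lambda_{1},\ldots,\lambda_{k}$. It does not vanish at $\lambda_{k+1},\ldots,\lambda_{N}$, because $\lambda$ is not resonant. For $\mu\geq\lambda$ it is at most $-2\chi(\mu)$. Consequently $|\Omega^{2}-4\chi(\mu)|\geq c\mu^{2}$ on the spectrum of $A$. The operator
$$M:=A(\Omega^{2}-4L)^{-1}$$
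is therefore symmetric and bounded on $H$, it commutes with $L$, and $ML$ is bounded from $V$ to $H$.

For the moment, let $x$, $y$, $z$ be finite energy solutions of the \emph{free} equation $x''+Lx=0$. We set
$$\xi:=\ell(x),\qquad\psi:=\langle Ay,z\rangle,\qquad\varpi:=\langle Ay,z'\rangle-\langle y',Az\rangle,\qquad h:=\langle My,z\rangle.$$
Then $\xi''=-\Omega^{2}\xi$ and $\varpi'=0$. Moreover,
$$h''=2\langle My',z'\rangle-2\langle MLy,z\rangle,\qquad h'''=-4\langle MLy,z\rangle',$$
so that $h'''+\Omega^{2}h'=\psi'$. It follows that
$$\xi\psi'=(\xi h''-\xi'h')',\qquad\xi\varpi=-\Omega^{-2}(\xi'\varpi)'.$$
Since $2\langle Ay,z'\rangle=\psi'+\varpi$, we obtain
\begin{align*}
2\ell(x)\langle Ay,z'\rangle&=\TT_{1}(X,Y,Z)', & \TT_{1}&:=\xi h''-\xi'h'-\Omega^{-2}\xi'\varpi,\\
2\ell(x')\langle Ay,z\rangle&=\TT_{2}(X,Y,Z)', & \TT_{2}&:=2\left(\xi\psi-\xi h''+\xi'h'\right).
\end{align*}
With $h''$ replaced by its expression above, $\TT_{1}$ and $\TT_{2}$ are bounded trilinear forms of the states $(X,Y,Z)\in\HH^{3}$.

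Suppose now that $x$, $y$, $z$ solve the free equation with continuous $H$-valued right-hand sides $s_{x}$, $s_{y}$, $s_{z}$. By Duhamel's formula, $X(t+\tau)$ differs from the free evolution of $X(t)$ by $\tau(0,s_{x}(t))+o(\tau)$, and likewise for $Y$ and $Z$. Hence the derivative of $\TT_{i}(X,Y,Z)$ acquires exactly the additional terms
\begin{equation}
\TT_{i}((0,s_{x}),Y,Z)+\TT_{i}(X,(0,s_{y}),Z)+\TT_{i}(X,Y,(0,s_{z})).
\label{eqn:extra}
\end{equation}

We apply this to $\bar w$ and $r$, whose right-hand sides are
$$f-\delta\bar w'-\frac{n(w)+n(\tilde w)}{2}=O(\ep_{3}\delta),\qquad
-\delta r'-g_{1}-g_{2}=O((\delta+m)\|R\|).$$
We observe that
$$\langle g_{1},r'\rangle=2\ell(r)\langle A\bar w,r'\rangle+2\ell(\bar w)\langle Ar,r'\rangle+2\ell(r')\langle A\bar w,r\rangle,$$
and accordingly we set
$$\TT:=\TT_{1}(R,\bar W,R)+\TT_{1}(\bar W,R,R)+\TT_{2}(R,\bar W,R),\qquad\Theta:=Q(R)+\TT.$$
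Since $|\TT|\leq Cm\|R\|^{2}$ and $\DD(R)\simeq\|R\|^{2}$, estimate (\ref{est:Theta}) follows from (\ref{est:Q}) and (\ref{est:Q-cone}). Since $m(\delta+m)\leq2\ep_{3}\delta$, the terms (\ref{eqn:extra}) are $O(\ep_{3}\delta\|R\|^{2})$, and hence
$$\TT'=\langle g_{1},r'\rangle+O(\ep_{3}\delta\|R\|^{2}).$$
On the other hand, (\ref{est:Q'}) gives
$$Q(R)'\leq-\frac{\delta}{2}\DD(R)-\langle g_{1},r'\rangle+C(\delta m+m^{2})\|R\|^{2}.$$
Adding the last two relations, we obtain (\ref{est:Theta'}) for $\ep_{3}$ small.

\step{Decay of the difference}

From now on the argument is the same in all cases. Gronwall's lemma gives $\|R(t)\|\leq C\|R(s)\|$ for $|t-s|\leq1$. Since $|r_{-}|^{2}\leq C\DD_{*}(R)$, estimates (\ref{est:Theta}) and (\ref{est:Theta'}) imply that, on every subinterval $I$ of length one,
\begin{equation}
\max_{I}\|R\|^{2}\leq C\int_{I}\|R\|^{2}\,dt\leq C_{\delta}\int_{I}\left(|\Theta|+\DD_{*}(R)\right)dt\leq C_{\delta}\max_{I}|\Theta|.
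\label{est:unit}
\end{equation}

Let $u,\tilde u\in\Sk_{k,T}$. Then $|\Theta|\leq C\|R\|^{2}\leq C$, and $\Theta'\leq-c\delta\|R\|^{4}\leq-c\delta\Theta^{2}$ on $[T,+\infty)$. If $\Theta$ were negative at some time, it would be unbounded. Therefore
$$0\leq\Theta(t)\leq C_{\delta}(1+t-T)^{-1}\qquad\forall t\geq T.$$
In the nondegenerate case we have in addition $\Theta'\leq-c\delta\Theta$. Now (\ref{th:close}) follows from (\ref{est:unit}).

\step{Graph structure}

We split $\HH=\HH^{\sharp}\oplus(H_{-}\times\{0\})$, where $\HH^{\sharp}:=(V\cap H_{+})\times H$ has codimension $i_{k}$. For $u,\tilde u\in\Sk_{k,T}$, the inequality $\Theta(T)\geq0$ and (\ref{est:Theta}) give $|r_{-}(T)|\leq C\|R^{\sharp}(T)\|$. Hence $\{U(T):u\in\Sk_{k,T}\}$ is the graph of a Lipschitz map defined on a subset of $\HH^{\sharp}$. It remains to show that this subset is open.

Fix $u\in\Sk_{k,T}$, and let $\zeta>0$ be small. Given $X\in\HH^{\sharp}$ and $\xi\in H_{-}$ with $|\xi|\leq\zeta$, let $\tilde u$ be the solution for which $R(T)=X+(\xi,0)$. By (\ref{est:Theta}), there is $c_{1}>0$ such that $\Theta(T)\leq-c_{1}\zeta^{2}$ whenever $|\xi|=\zeta$ and $\|X\|\leq c_{1}\zeta$. We fix any such $X$, and we look for $\xi$ such that $\tilde u\in\Sk_{k,T}$.

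As long as $\|\tilde W\|\leq m$ and $\Theta\geq-c_{1}\zeta^{2}$, monotonicity gives $|\Theta|\leq C\zeta^{2}$. Hence $\|R\|\leq C_{\delta}\zeta$, by Gronwall's lemma up to time $T+1$ and by (\ref{est:unit}) afterwards. For $\zeta$ small it follows that
$$\|\tilde W\|\leq\sup_{t\geq T}\|W(t)\|+C_{\delta}\zeta<m.$$
So either $\tilde u\in\Sk_{k,T}$, or there is a first time $\tau(\xi)\geq T$ with $\Theta\leq-c_{1}\zeta^{2}$, and $\|\tilde W\|<m$ up to this time. In the second case, (\ref{est:Theta}) and (\ref{est:Theta'}) give $r_{-}\neq0$ and $\Theta'<0$ at time $\tau(\xi)$.

If $i_{k}=0$, the second case is thus impossible. If $i_{k}\geq1$ and the second case occurred for every $\xi$, then $\tau$ would be continuous, because $\Theta'<0$ at that time. The map $\xi\mapsto r_{-}(\tau(\xi))$ would be continuous, without zeros, and equal to the identity for $|\xi|=\zeta$, against (F2).

Hence the domain of the graph contains $U(T)^{\sharp}-X$ whenever $\|X\|\leq c_{1}\zeta$. This proves that it is open.\qed

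\end{document}
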